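\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BD}{\mathbb D}
\newcommand{\BI}{\mathbb I}
\newcommand{\BL}{\mathbb L}
\newcommand{\BR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\FB}{\mathfrak b}
\newcommand{\FC}{\mathfrak c}
\newcommand{\FN}{\mathfrak n}
\newcommand{\FP}{\mathfrak p}
\newcommand{\FQ}{\mathfrak q}
\newcommand{\FR}{\mathfrak r}
\newcommand{\Thu}{\mathfrak m_{\mathrm{Thu}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Stab}{Stab}
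\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ratio}{ratio}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Components of multicurves via weighted sums]{The distribution of the components of a multicurve, via weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erlandsson and Souto on the joint distribution of the components of a multicurve of given type. The idea is to put weights on the components and let the weights vary.
\end{abstract}

\maketitle

\section{Introduction}
Fix a compact, connected, orientable surface $\Sigma$ of genus $g$ with $r$ boundary components, and assume that
$$N=6g-6+2r$$
is positive. Among surfaces of negative Euler characteristic this only leaves out the pair of pants, whose mapping class group is finite. We write $t\cdot x$ for the scalar product on $\BR^k$, $\Delta_k$ for the set of vectors in $\BR_{\ge0}^k$ whose entries add up to $1$, and $\delta_p$ for the unit mass at $p$. Limits of measures are weak-* limits, tested against continuous functions with compact support.

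\subsection*{Lengths of the components}
Curves are primitive and essential, but need not be simple. A \emph{multicurve} is a non-empty finite sum of curves with positive real coefficients. A \emph{$k$-multicurve} is a tuple $\vec\gamma=(\gamma_1,\dots,\gamma_k)$ of multicurves; these are its \emph{components}, and they may cross or have curves in common. By a \emph{length function} we mean a continuous function on the space $\CC(\Sigma)$ of geodesic currents which is homogeneous of degree one and positive on non-zero currents. Given length functions $\phi,\psi$, put $\Phi(\vec\gamma)=\sum_i\phi(\gamma_i)$ and
$$\BL_\phi(\vec\gamma)=\left(\Big(\frac{\phi(\gamma_i)}{\Phi(\vec\gamma)}\Big)_i,\ \Phi(\vec\gamma)\right)\in\Delta_k\times\BR_{\ge0},\qquad
\ratio_{\psi/\phi}(\vec\gamma)=\Big(\frac{\psi(\gamma_i)}{\phi(\gamma_i)}\Big)_i.$$
One wants to know how these vectors are distributed as $\vec\gamma$ runs through a mapping class group orbit. For hyperbolic length, the distribution of $\BL_\phi$ was found by Mirzakhani \cite{Mir16} for pants decompositions, and by Arana-Herrera \cite{Arana} and Liu \cite{Liu} for tuples of disjoint simple curves. The general answer is due to Erlandsson and Souto \cite[Theorems 1.1 and 1.3]{ES24}:

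\begin{sat}[Erlandsson--Souto]\label{lengths}
Let $\vec\gamma^o$ be a $k$-multicurve, let $\phi,\psi$ be length functions, and set ${\bf M}(L)=\{\vec\gamma\in\Map(\Sigma)\cdot\vec\gamma^o\text{ with }\Phi(\vec\gamma)\le L\}$. Then
\begin{align*}
\lim_{L\to\infty}\frac1{|{\bf M}(L)|}\sum_{\vec\gamma\in\Map(\Sigma)\cdot\vec\gamma^o}\delta_{\BL_\phi(\frac1L\vec\gamma)}&=\FP_{\vec\gamma^o}\otimes Ns^{N-1}ds,\\
\lim_{L\to\infty}\frac1{|{\bf M}(L)|}\sum_{\vec\gamma\in{\bf M}(L)}\delta_{\ratio_{\psi/\phi}(\vec\gamma)}&=\diag_*(\FR_{\psi/\phi}),
\end{align*}
where $\FP_{\vec\gamma^o}$ is a probability measure on $\Delta_k$ independent of $\phi$, where $\FR_{\psi/\phi}$ is a probability measure on $\BR_{\ge0}$ independent of $\vec\gamma^o$, and where $\diag(s)=(s,\dots,s)$.
\end{sat}

\subsection*{The components as currents}
Both limits come from the main result of \cite{ES24}, which concerns the measures
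$$m(\vec\gamma^o,L)=\frac1{L^N}\sum_{\vec\gamma\in\Map(\Sigma)\cdot\vec\gamma^o}\delta_{\frac1L\vec\gamma}$$
on $\CC(\Sigma)^k$. To state it, let $\Thu$ be the Thurston measure on the space $\ML(\Sigma)$ of measured laminations, let $\iota$ be the intersection form, and consider the maps
\begin{align*}
\BD&:\Delta_k\times\ML(\Sigma)\to\CC(\Sigma)^k,&\BD(a,\lambda)&=(a_1\lambda,\dots,a_k\lambda),\\
\BI&:\ML(\Sigma)\to\BR_{\ge0}^k,&\BI(\lambda)&=(\iota(\lambda,\gamma^o_1),\dots,\iota(\lambda,\gamma^o_k)).
\end{align*}
Choose a fundamental domain $\calD\subset\ML(\Sigma)$ for $\Stab(\vec\gamma^o)$. For Borel sets $U\subset\Delta_k$ put $\cone(U)=\{sa\mid 0\le s\le1,\ a\in U\}$ and
\begin{equation}\label{eq q}
\FQ_{\vec\gamma^o}(U)=\frac\kappa{\FB_{g,r}}\cdot\Thu\big(\{\lambda\in\calD\text{ with }\BI(\lambda)\in\cone(U)\}\big).
\end{equation}
The two constants are explained in Section \ref{subsec counting}. The number $\FB_{g,r}$ depends only on $\Sigma$. The integer $\kappa$ is $1$ whenever $\Map(\Sigma)$ acts faithfully on $\ML(\Sigma)$, which is the case written out in \cite{ES24}; including it lets us treat the remaining surfaces at the same time.

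\begin{sat}[{Erlandsson--Souto \cite[Theorem 1.4]{ES24}}]\label{main}
Every $k$-multicurve $\vec\gamma^o$ satisfies
$$\lim_{L\to\infty}m(\vec\gamma^o,L)=\BD_*(\FQ_{\vec\gamma^o}\otimes\Thu).$$
\end{sat}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. For $t\in\BR_{>0}^k$ consider the weighted sum
$$\pi_t:\CC(\Sigma)^k\to\CC(\Sigma),\qquad\pi_t(\mu_1,\dots,\mu_k)=t_1\mu_1+\dots+t_k\mu_k.$$
For generic $t$, the image of $m(\vec\gamma^o,L)$ under $\pi_t$ is the counting measure of the single multicurve $\pi_t(\vec\gamma^o)$, and this is known to converge to a multiple of $\Thu$. We show that a measure whose images under these maps are multiples of $\Thu$ can be recovered from them, by inverting a Laplace transform. It then only remains to check that $\BD_*(\FQ_{\vec\gamma^o}\otimes\Thu)$ has the right images, and this is an integration in polar coordinates.

We rely on two theorems, both of which are also taken as given in \cite{ES24}: the counting theorem for a single multicurve \cite{book}, and Masur's theorem that almost every measured lamination is uniquely ergodic \cite{Masur}. The use of the latter to make the components proportional is taken from \cite[Lemmas 2.3 and 4.4]{ES24}, and so is the scheme of identifying all sublimits. The difference is in the identification. Erlandsson and Souto use the unweighted sum. They show that a sublimit is a product by means of the ergodicity of $\Thu$, and they compute its first factor by proving a second convergence theorem, in which the orbit of an auxiliary generic filling multicurve is counted inside a Dirichlet domain. Varying the weights replaces both steps. Recovering a joint distribution from linear combinations is the classical device of Cram\'er and Wold \cite{CW}. Weighted sums also appear in \cite{Arana}, where their projective class is recorded along with the length vector of a simple multicurve.
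\medskip

Section \ref{sec background} recalls the results we use. Section \ref{sec unique} contains the uniqueness statement and Section \ref{sec main} the proof of Theorem \ref{main}. For completeness we derive Theorem \ref{lengths} in Section \ref{sec lengths}.

\section{Some background}\label{sec background}

\subsection{Currents}
We refer to \cite{Bonahon,book} for the following standard facts. The space $\CC(\Sigma)$ is a locally compact, second countable, metrizable convex cone which contains the multicurves and $\ML(\Sigma)$. The mapping class group acts on it by linear homeomorphisms preserving the continuous bilinear form $\iota$. Fix a hyperbolic metric on $\Sigma$ with geodesic boundary. Hyperbolic length extends to a linear length function $\ell$ on $\CC(\Sigma)$, and the sets $\{\ell\le R\}$ are compact. As $\ell(\pi_t(\vec\mu))=\sum t_i\ell(\mu_i)$, it follows that \emph{$\pi_t$ is proper for every $t\in\BR_{>0}^k$}.

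We view $\Thu$ as a Radon measure on $\CC(\Sigma)$. It is $\Map(\Sigma)$-invariant and satisfies $\Thu(sW)=s^N\Thu(W)$ for $s>0$.

\begin{sat}[Masur \cite{Masur}]\label{masur}
With respect to $\Thu$, almost every measured lamination $\lambda$ crosses every curve and is uniquely ergodic: every current supported in the support of $\lambda$ is a multiple of $\lambda$.
\end{sat}

\subsection{Curve counting}\label{subsec counting}
Let $Z$ be the kernel of the action of $\Map(\Sigma)$ on $\ML(\Sigma)$. It is finite, and it is trivial unless $(g,r)$ is $(0,4)$, $(1,1)$, $(1,2)$ or $(2,0)$. A \emph{fundamental domain} for a subgroup $H\subset\Map(\Sigma)$ is a Borel set $\calD$ whose translates under $H/(H\cap Z)$ partition $\ML(\Sigma)$ up to $\Thu$-null sets. Given one, we set
$$\vol_H(E)=\kappa\cdot\Thu(E\cap\calD),\qquad\kappa=[Z:H\cap Z],$$
for $H$-invariant Borel sets $E\subset\ML(\Sigma)$. Cutting one fundamental domain along the translates of another shows that $\vol_H$ does not depend on $\calD$. Since $s\calD$ is again a fundamental domain, we have
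\begin{equation}\label{eq scaling}
\vol_H(sE)=s^N\vol_H(E)\quad\text{for }s>0.
\end{equation}
The next result is the form that Mirzakhani's counting theorems \cite{Mir08,Mir16} take in \cite[Theorem 8.1 and Proposition 8.4]{book}.

\begin{sat}[Counting theorem]\label{counting}
There is $\FB_{g,r}>0$ such that the following holds for every multicurve $\gamma$. The group $\Stab(\gamma)$ has a fundamental domain, the number
$$\FC(\gamma)=\vol_{\Stab(\gamma)}\big(\{\lambda\in\ML(\Sigma)\text{ with }\iota(\lambda,\gamma)\le1\}\big)$$
is positive and finite, and the measures $m(\gamma,L)=L^{-N}\sum_{\gamma'\in\Map(\Sigma)\cdot\gamma}\delta_{\frac1L\gamma'}$ on $\CC(\Sigma)$ converge to $\frac{\FC(\gamma)}{\FB_{g,r}}\cdot\Thu$ as $L\to\infty$.
\end{sat}

\begin{bem}
When $Z$ is non-trivial, the factor $\kappa$ is dictated by the case of $Z$-invariant multicurves, for which $\kappa=1$ (compare \cite[Section 5]{ES19}). Indeed, averaging over $Z$ is a proper equivariant map $\mu\mapsto\bar\mu$ which fixes $\ML(\Sigma)$ pointwise, and $\iota(\cdot,\bar\gamma)=\iota(\cdot,\gamma)$ on $\ML(\Sigma)$. With $H=\Stab(\gamma)$ and $H'=\Stab(\bar\gamma)$, this map sends $m(\gamma,L)$ to $[H':H]\cdot m(\bar\gamma,L)$. Now $[H':H]=\kappa\cdot[H':ZH]$, and $[H':ZH]$ translates of a fundamental domain for $H'$ make up one for $H$.
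\end{bem}

\section{A uniqueness result}\label{sec unique}
In this section $T$ is any dense subset of $\BR_{>0}^k$. We begin by recalling why the Laplace transform is injective.

\begin{lem}\label{laplace}
If two Borel measures $\nu,\nu'$ on $\BR_{\ge0}^k$ satisfy $\int e^{-t\cdot x}d\nu=\int e^{-t\cdot x}d\nu'<\infty$ for all $t\in T$, then $\nu=\nu'$.
\end{lem}

\begin{proof}
Fix $t^o\in T$. The finite measures $e^{-t^o\cdot x}\nu$ and $e^{-t^o\cdot x}\nu'$ give the same integral to $e^{-u\cdot x}$ for a dense set of $u\in\BR_{>0}^k$, and so for all $u\in\BR_{>0}^k$ by dominated convergence. By the Stone--Weierstrass theorem these functions span a dense subspace of $C_0(\BR_{\ge0}^k)$, so the two finite measures agree.
\end{proof}

\begin{prop}\label{unique}
Given a function $c:T\to\BR_{\ge0}$, there is at most one Borel measure $\FN$ on $\CC(\Sigma)^k$ with
\begin{equation}\label{eq projections}
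(\pi_t)_*\FN=c(t)\cdot\Thu\quad\text{for all }t\in T.
\end{equation}
\end{prop}

\begin{proof}
Let $\FN$ be such a measure and set $S=\{\lambda\in\ML(\Sigma)\text{ with }\ell(\lambda)=1\}$. Take any $t\in T$. By \eqref{eq projections} and Theorem \ref{masur}, for $\FN$-almost every $\vec\mu$ the current $\sum t_i\mu_i$ is a non-zero uniquely ergodic measured lamination. Its support contains that of each $\mu_i$, so each $\mu_i$ is a multiple of it. Hence $\FN$ is concentrated on the image of
$$(\BR_{\ge0}^k\setminus\{0\})\times S\to\CC(\Sigma)^k,\qquad(x,\lambda)\mapsto(x_1\lambda,\dots,x_k\lambda).$$
This map is an embedding, as $x_i=\ell(\mu_i)$ and $\lambda=\sum\mu_i/\sum\ell(\mu_i)$. We may thus regard $\FN$ as a measure on $(\BR_{\ge0}^k\setminus\{0\})\times S$.

For a Borel set $V\subset S$ define a measure on $\BR_{\ge0}^k$, with no mass at the origin, by $\nu_V(E)=\FN(E\times V)$. The current $\pi_t(x,\lambda)=(t\cdot x)\lambda$ has length $t\cdot x$, and it lies in $\BR_{>0}V$ exactly when $\lambda\in V$. Therefore \eqref{eq projections} gives
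$$\int e^{-t\cdot x}\,d\nu_V(x)=c(t)\int_{\BR_{>0}V}e^{-\ell}\,d\Thu\quad\text{for all }t\in T.$$
The right side does not involve $\FN$, and it is finite because $\Thu(\{\ell\le R\})$ is a constant times $R^N$. By Lemma \ref{laplace} it determines $\nu_V$. So the numbers $\FN(E\times V)$ are determined by $c$. They are finite for bounded $E$, and hence they determine $\FN$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec main}

\begin{named}{Theorem \ref{main}}
Every $k$-multicurve $\vec\gamma^o$ satisfies
$$\lim_{L\to\infty}m(\vec\gamma^o,L)=\BD_*(\FQ_{\vec\gamma^o}\otimes\Thu).$$
\end{named}

\begin{proof}
We first choose the weights. If $\vec\gamma\neq\vec\gamma'$ lie in the orbit $\Map(\Sigma)\cdot\vec\gamma^o$, then the equation $\sum t_i\gamma_i=\sum t_i\gamma'_i$ defines a proper linear subspace of $\BR^k$. The orbit is countable, so the set $T$ of those $t\in\BR_{>0}^k$ for which $\pi_t$ is injective on the orbit is dense. For $t\in T$, equivariance of $\pi_t$ implies that the multicurve $\gamma_t=\pi_t(\vec\gamma^o)$ has stabilizer $H=\Stab(\vec\gamma^o)$ and that $(\pi_t)_*m(\vec\gamma^o,L)=m(\gamma_t,L)$. Theorem \ref{counting} thus gives
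\begin{equation}\label{eq limit of projections}
\lim_{L\to\infty}(\pi_t)_*m(\vec\gamma^o,L)=c(t)\cdot\Thu,\qquad\text{where }c(t)=\frac{\FC(\gamma_t)}{\FB_{g,r}}.
\end{equation}

Let now $L_n\to\infty$. For compact $K\subset\CC(\Sigma)^k$ and $t\in T$, the numbers $m(\vec\gamma^o,L_n)(K)\le m(\gamma_t,L_n)(\pi_t(K))$ are bounded by \eqref{eq limit of projections}. Hence a subsequence of $(m(\vec\gamma^o,L_n))_n$ converges. Since each $\pi_t$ is proper, pushing forward commutes with this limit, and so the limit satisfies \eqref{eq projections}. By Proposition \ref{unique}, we are done once we show that $\BD_*(\FQ_{\vec\gamma^o}\otimes\Thu)$ satisfies \eqref{eq projections} as well.

To do so, note that $\BI$ is $H$-invariant and define a measure on $\BR_{\ge0}^k$ by
$$\nu(E)=\frac1{\FB_{g,r}}\vol_H(\BI^{-1}(E)),$$
so that \eqref{eq q} reads $\FQ_{\vec\gamma^o}(U)=\nu(\cone(U))$. From \eqref{eq scaling} and from $t\cdot\BI(\lambda)=\iota(\lambda,\gamma_t)$ we get
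\begin{equation}\label{eq nu}
\nu(sE)=s^N\nu(E)\qquad\text{and}\qquad\nu(\{x\mid t\cdot x\le1\})=c(t)
\end{equation}
for $s>0$ and $t\in T$. In particular $\nu$ is finite on bounded sets and has no mass at the origin. So $\FQ_{\vec\gamma^o}$ is a finite measure, and in the polar coordinates $x=sa$ with $a\in\Delta_k$ we have $\nu=\FQ_{\vec\gamma^o}\otimes Ns^{N-1}ds$. The second equality in \eqref{eq nu} becomes
\begin{equation}\label{eq key}
c(t)=\int_{\Delta_k}(t\cdot a)^{-N}\,d\FQ_{\vec\gamma^o}(a).
\end{equation}
Finally, $\pi_t(\BD(a,\lambda))=(t\cdot a)\lambda$. For $t\in T$ and any Borel set $W\subset\CC(\Sigma)$, the scaling of $\Thu$ and \eqref{eq key} therefore give
$$(\pi_t\circ\BD)_*(\FQ_{\vec\gamma^o}\otimes\Thu)(W)=\int_{\Delta_k}\Thu\Big(\frac1{t\cdot a}W\Big)\,d\FQ_{\vec\gamma^o}(a)=c(t)\cdot\Thu(W).$$
This is \eqref{eq projections}.
\end{proof}

\begin{bem}
The formula for $\FC(\gamma)$ in Theorem \ref{counting} serves only to obtain the expression \eqref{eq q}. For the existence and the product form of the limit, any measure $\nu$ satisfying \eqref{eq nu} will do. One can take $\nu=\nu_S/\Thu(\{\ell\le1\})$, with $\nu_S$ built from any sublimit as in the proof of Proposition \ref{unique}. This measure gives mass $c(t)R^N$ to $\{t\cdot x\le R\}$, and so it is homogeneous by Lemma \ref{laplace}.
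\end{bem}

\section{Lengths and ratios}\label{sec lengths}
We conclude by deducing Theorem \ref{lengths}, essentially as in \cite{ES24}.

\begin{proof}[Proof of Theorem \ref{lengths}]
Write $\FQ=\FQ_{\vec\gamma^o}$ and $\FN=\BD_*(\FQ\otimes\Thu)$. By Theorem \ref{main} and the portmanteau theorem,
\begin{equation}\label{eq portmanteau}
\lim_{L\to\infty}\int f\,dm(\vec\gamma^o,L)=\int f\circ\BD\ d(\FQ\otimes\Thu)
\end{equation}
for every bounded Borel function $f$ on $\CC(\Sigma)^k$ which has compact support and is continuous at $\FN$-almost every point.

The formulas defining $\Phi$, $\BL_\phi$ and $\ratio_{\psi/\phi}$ make sense for tuples of currents and are continuous wherever the denominators do not vanish. This is the case $\FN$-almost everywhere: almost every lamination crosses every curve, so by \eqref{eq q} the entries of $\FQ$-almost every $a$ are positive. At such points we have
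$$\Phi(\BD(a,\lambda))=\phi(\lambda),\qquad\BL_\phi(\BD(a,\lambda))=(a,\phi(\lambda)),$$
$$\ratio_{\psi/\phi}(\BD(a,\lambda))=\diag\Big(\frac{\psi(\lambda)}{\phi(\lambda)}\Big).$$
Since $\{\ell=1\}$ is compact, $\phi$ is comparable to $\ell$, and hence $\Phi$ is proper. By scaling, $\phi_*\Thu=B\cdot Ns^{N-1}ds$ with $B=\Thu(\{\phi\le1\})$. In particular $\FN(\{\Phi=1\})=0$.

We can therefore apply \eqref{eq portmanteau} to the indicator function $\chi$ of $\{\Phi\le1\}$, obtaining
$$\lim_{L\to\infty}\frac{|{\bf M}(L)|}{L^N}=\FQ(\Delta_k)\cdot B,$$
which is positive by \eqref{eq key}. We can also apply it to $h\circ\BL_\phi$ and to $\chi\cdot(h\circ\ratio_{\psi/\phi})$, for $h$ continuous with compact support. Dividing by the last display gives the two claimed limits, with
$$\FP_{\vec\gamma^o}=\frac{\FQ}{\FQ(\Delta_k)}\qquad\text{and}\qquad\FR_{\psi/\phi}=\frac1B\Big(\frac\psi\phi\Big)_*\big(\Thu|_{\{\phi\le1\}}\big).\qedhere$$
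\end{proof}

\end{document}
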